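\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title[The undamped Oldroyd-B model]{A short proof of small data global existence for the 3D incompressible Oldroyd-B model without damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhu's theorem that the three-dimensional incompressible Oldroyd-B model without stress damping has a unique global solution for small data. The a priori bound comes from two differential inequalities, which share one product estimate and are combined by {\L}ojasiewicz's finite length argument. No time weights, commutators with the Leray projection or Littlewood--Paley theory are used.
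\end{abstract}

\maketitle

\section{Introduction}

The Oldroyd-B model governs an incompressible fluid which carries an elastic stress in addition to the viscous one. On $\R^+\times\R^3$ it reads
\begin{equation}\label{OB}
\begin{cases}
u_t+u\cdot\nabla u-\mu\Delta u+\nabla p=\mu_1\nabla\cdot\tau,\\
\tau_t+u\cdot\nabla\tau+a\tau+Q(\tau,\nabla u)=\mu_2D(u),\\
\nabla\cdot u=0,\qquad (u,\tau)|_{t=0}=(u_0,\tau_0).
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the pressure $p$ and the symmetric stress $\tau$. We write $D(u)$ and $\Omega(u)$ for the symmetric and antisymmetric parts of $\nabla u=(\partial_ju_i)$, and
\[
Q(\tau,\nabla u)=\tau\Omega(u)-\Omega(u)\tau+b\big(D(u)\tau+\tau D(u)\big),\qquad b\in[-1,1].
\]
The pressure is recovered from $\nabla p=(I-\PP)(\mu_1\nabla\cdot\tau-u\cdot\nabla u)$, where $\PP$ is the Leray projection. See \cite{Ol,CM} for the origin of the model.

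With damping ($a>0$), small global solutions go back to Guillop\'e and Saut \cite{GS} and, in critical spaces, to Chemin and Masmoudi \cite{CM}. The case $a=0$ was settled by Zhu \cite{Zhu} by means of time-weighted energies. Chen and Hao \cite{CH} and Zhai \cite{Zh1} then reached larger classes of data in critical Besov spaces, using paradifferential calculus and separate estimates for low and high frequencies. The decay of these solutions is studied in \cite{Zh2,CFLW}.

Our aim is an elementary proof of the theorem of \cite{Zhu}. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and inner product of $L^2(\R^3)$, and let $|\nabla|=(-\Delta)^{1/2}$. We equip $X=\{v:|\nabla|^{-1}v\in H^3\}\subset H^2$ with the equivalent norm
\[
\|v\|_X^2=\||\nabla|^{-1}v\|^2+\|\nabla^2v\|^2 .
\]

\begin{theorem}\label{thm}
Assume $\mu,\mu_1,\mu_2>0$ and $a=0$. There is $\varepsilon>0$ such that, whenever $u_0$ is divergence free, $\tau_0$ is symmetric and
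\[
\||\nabla|^{-1}u_0\|_{H^3}+\||\nabla|^{-1}\tau_0\|_{H^3}\le\varepsilon,
\]
system \eqref{OB} has a global solution
\begin{equation}\label{class}
(u,\tau)\in C_b([0,\infty);X),\qquad u\in L^2(0,\infty;H^3).
\end{equation}
For each $T<\infty$, it is the only solution with $(u,\tau)\in L^\infty(0,T;H^2)$ and $u\in L^2(0,T;H^3)$. If the data also lie in $H^m$ for an integer $m\ge3$, then $(u,\tau)\in L^\infty(0,T;H^m)$.
\end{theorem}

\begin{remark}
The solutions called classical in \cite{Zhu} are those of the class \eqref{class}. Each term of \eqref{OB} is then continuous in time with values in $L^2$. The stress need not be $C^1$, since $(0,\phi I)$ is a steady state for every scalar $\phi\in X$. If the data also lie in $H^4$, the last assertion shows that the equations hold pointwise, with continuous derivatives.
\end{remark}

We now describe the proof. As Zhu observed, only the pair $(u,\PP\nabla\cdot\tau)$ is dissipated, and at the linear level it solves a strongly damped wave equation. We keep this observation and two of the levels of regularity used in \cite{Zhu}: the full norm $\cE=\|(u,\tau)\|_X^2$, and an energy $\cF\approx\|(\nabla u,\PP\nabla\cdot\tau)\|_{H^1}^2$ with dissipation $\cD$. As long as $\cE$ is small, we show that
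\[
\cE'\le C\cK\cE,\qquad \cF'\le-\cD,\qquad\text{where }\ \cK=\cF^{1/4}\cD^{1/4}+\cD^{1/2}.
\]
Interpolation gives $\cF\lesssim\cD^{2/3}$, and therefore $\cK\lesssim-(\cF^{1/8})'$. So $\cE\exp(C\cF^{1/8})$ does not increase, for a suitable $C$. This is the whole a priori estimate.

Three devices account for the brevity. First, the exact derivative $(\cF^{1/8})'$ replaces the time-weighted energies. Second, $\cF$ includes the usual energy of the wave equation, so it is a sum of squares whose derivative already contains the dissipation of the stress. The two separate steps which recover that dissipation in \cite{Zhu} are not needed. Third, the curl turns $\PP\nabla\cdot$ into a differential operator of order two. The transport term is then handled by Leibniz' rule, with the same remainder that occurs in the estimate of $\cE$.

These devices have precedents. Differentiating a small power of the energy to gain integrability in time is {\L}ojasiewicz's argument for gradient flows \cite{Lo}. Interpolation against a negative Sobolev norm is the method of Guo and Wang \cite{GW}. For \eqref{OB}, it is combined with a Lyapunov inequality in Besov norms in \cite{Zh2,CFLW}, to find the decay of solutions already known to be global. The quantity $\nabla\times\nabla\cdot\tau$ is used for the damped model by Fang, Hieber and Zi \cite{FHZ}, and our variable $w$ below is an analogue of the effective viscous flux of Hoff \cite{Ho}.

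\section{Application to Hookean elasticity}

We recall from \cite{Zhu} a consequence of Theorem \ref{thm} for the system
\begin{equation}\label{Hk}
u_t+u\cdot\nabla u-\Delta u+\nabla p=\nabla\cdot(FF^\top),\qquad
F_t+u\cdot\nabla F=\nabla u\,F,\qquad \nabla\cdot u=0 .
\end{equation}
This section is not used later.

\begin{corollary}
If $\nabla\cdot u_0=0$ and $\|(u_0,F_0-I)\|_X$ is small enough, then \eqref{Hk} has a unique global solution with $(u,F-I)\in C([0,\infty);H^2)$ and $u\in L^2(0,\infty;H^3)$.
\end{corollary}

\begin{proof}
Since $\|vv'\|_X\lesssim\|vv'\|_{L^{6/5}}+\|vv'\|_{H^2}\lesssim\|v\|_X\|v'\|_X$, the tensor $\tau_0=F_0F_0^\top-I$ is small in $X$. Let $(u,\tau)$ be given by Theorem \ref{thm} with $\mu=\mu_1=1$, $\mu_2=2$, $b=-1$. As $u\in L^2(0,\infty;H^3)$, the linear transport equation for $F$ has a unique solution in $I+C([0,\infty);H^2)$. Both $FF^\top$ and $I+\tau$ solve $M_t+u\cdot\nabla M=\nabla u\,M+M(\nabla u)^\top$ with the same data, so they coincide, and $(u,F)$ solves \eqref{Hk}. Conversely, any solution of \eqref{Hk} gives the solution $(u,FF^\top-I)$ of \eqref{OB}, which proves uniqueness.
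\end{proof}

\section{Energy estimate}

\subsection{Preliminary}
Put $t_*=2\mu/(\mu_1\mu_2)$ and $\ell=\sqrt{\mu t_*}$. Measuring $t,x,u,\tau$ in the units $t_*$, $\ell$, $\ell/t_*$, $\mu_2/\sqrt2$ reduces \eqref{OB} to the case $\mu=1$, $\mu_1=\mu_2=\sqrt2$. We set
\begin{gather*}
U=(u,\tau),\qquad N=(N_1,N_2)=u\cdot\nabla U+\big(0,Q(\tau,\nabla u)\big),\\
\sigma=\sqrt2\,\PP\nabla\cdot\tau,\qquad w=\Delta u+\sigma .
\end{gather*}

Let $J=J_n$ be the Fourier projection onto $\{1/n\le|\xi|\le n\}$. We work with the Friedrichs approximation
\begin{equation}\label{app}
u_t=\Delta u+\sigma-J\PP N_1,\qquad \tau_t=\sqrt2\,D(u)-JN_2,\qquad U(0)=J(u_0,\tau_0).
\end{equation}
This is an ordinary differential equation with a continuous quadratic right-hand side in the space of $U\in L^2$ with $JU=U$, $\nabla\cdot u=0$ and $\tau=\tau^\top$. Its solution is smooth and exists as long as $\|U\|$ stays bounded. In this section $U$ is that solution. All constants are independent of $n$ and $t$.

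Define
\begin{align*}
\cE&=\|U\|_X^2,\\
\cF&=\big(\|\nabla u\|_{H^1}^2+\|\sigma\|_{H^1}^2\big)+\big(\|\nabla u\|^2+\|w\|^2\big),\\
\cD&=\|\Delta u\|_{H^1}^2+\|\nabla w\|^2 .
\end{align*}
We write $\|v\|_{\dot H^{-s}}=\||\nabla|^{-s}v\|$ and use the standard inequalities on $\R^3$
\begin{equation}\label{sob}
\|v\|_{L^6}\lesssim\|\nabla v\|,\qquad \|v\|_{\dot H^{-1}}\lesssim\|v\|_{L^{6/5}},\qquad
\|v\|_{L^\infty}+\|\nabla v\|_{L^3}\lesssim\|\nabla v\|^{\frac12}\|\nabla^2v\|^{\frac12}.
\end{equation}
Together with $\nabla\sigma=\nabla w-\nabla\Delta u$, they give the following bounds, which we use without further mention:
\begin{align*}
\|U\|_{H^2}+\|U\|_{L^3}+\|U\|_{L^\infty}+\|\nabla U\|_{L^3}&\lesssim\cE^{1/2},\\
\|\nabla^2u\|_{H^1}+\|\nabla u\|_{L^6}+\|\nabla u\|_{L^\infty}+\|\nabla^2u\|_{L^6}+\|\nabla\sigma\|&\lesssim\cD^{1/2}.
\end{align*}
The pair $V=(\nabla u,\sigma)$ satisfies $\cF\approx\|V\|_{H^1}^2$, $\|V\|_{\dot H^{-2}}+\|\nabla V\|\lesssim\cE^{1/2}$ and $\|\nabla V\|\lesssim\cD^{1/2}$. H\"older's inequality in Fourier variables gives $\|V\|\le\|V\|_{\dot H^{-2}}^{1/3}\|\nabla V\|^{2/3}$. Hence
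\begin{equation}\label{interp}
\cF\lesssim\cE,\qquad \cF\lesssim\cE^{1/3}\cD^{2/3}.
\end{equation}

Both energy inequalities rely on the next estimate.

\begin{proposition}\label{prop}
The remainders $R_{ij}=\partial_i\partial_jN-u\cdot\nabla\partial_i\partial_jU$ satisfy
\[
\|R_{ij}\|+\|R_{ij}\|_{\dot H^{-2}}\lesssim\cE^{1/2}\cD^{1/2}.
\]
\end{proposition}

\begin{proof}
By Leibniz' rule and $\nabla\cdot u=0$, with summation over $k$,
\[
R_{ij}=\partial_k\partial_i\big((\partial_ju_k)U\big)+\partial_k\partial_j\big((\partial_iu_k)U\big)
-\partial_k\big((\partial_i\partial_ju_k)U\big)+\partial_i\partial_j(0,Q).
\]
Carrying out the outer derivatives, we get
\[
\|R_{ij}\|\lesssim\|\nabla u\|_{L^\infty}\|\nabla^2U\|+\|\nabla^2u\|_{L^6}\|\nabla U\|_{L^3}+\|\nabla^3u\|\,\|U\|_{L^\infty}.
\]
Leaving them in place and using \eqref{sob}, we get
\[
\|R_{ij}\|_{\dot H^{-2}}\lesssim\|\nabla u\otimes U\|+\|\nabla^2u\otimes U\|_{L^{6/5}}
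\lesssim\big(\|\nabla u\|_{L^6}+\|\nabla^2u\|\big)\|U\|_{L^3}.
\]
Both right-hand sides are bounded by $C\cE^{1/2}\cD^{1/2}$.
\end{proof}

\subsection{\textit{A priori} estimate}
We begin with the full norm.

\begin{lemma}\label{lem1}
With $\cK=\cF^{1/4}\cD^{1/4}+\cD^{1/2}$, we have $\ \cE'+2\|\nabla u\|_X^2\le C\cK\cE$.
\end{lemma}

\begin{proof}
Take the $X$ inner product of \eqref{app} with $U$. The projections drop out, because $JU=U$ and $\PP u=u$. The coupling terms cancel, because the identity
\begin{equation}\label{cancel}
\langle\sigma,u\rangle+\sqrt2\,\langle D(u),\tau\rangle=0
\end{equation}
holds for every divergence free $u$ and symmetric $\tau$, and so also for $|\nabla|^{-1}U$ and the derivatives of $U$. Since $u\cdot\nabla$ is antisymmetric on $L^2$, we are left with
\[
\tfrac12\cE'+\|\nabla u\|_X^2=-\langle|\nabla|^{-1}N,|\nabla|^{-1}U\rangle-\sum_{i,j}\langle R_{ij},\partial_i\partial_jU\rangle .
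\]
By Proposition \ref{prop}, the sum is $O(\cD^{1/2}\cE)$. For the other term, $u\cdot\nabla U=\partial_k(u_kU)$ and \eqref{sob} give
\begin{equation}\label{low}
\|N\|_{\dot H^{-1}}\lesssim\big(\|u\|_{L^\infty}+\|\nabla u\|_{L^3}\big)\|U\|\lesssim\cF^{1/4}\cD^{1/4}\cE^{1/2}.
\end{equation}
The lemma follows.
\end{proof}

Next we treat the dissipated part of the solution.

\begin{lemma}\label{lem2}
We have $\ \cF'+2\cD\le C\cE^{1/2}\cD$.
\end{lemma}

\begin{proof}
Put $f=-J\PP N_1$ and $h=-\sqrt2\,J\PP\nabla\cdot N_2$. Since $2\nabla\cdot D(u)=\Delta u$, system \eqref{app} gives
\[
u_t=w+f,\qquad \sigma_t=\Delta u+h,\qquad w_t=\Delta w+\Delta u+\Delta f+h .
\]
Pair the first two equations with $-\Delta u$ and $\sigma$ in $H^1$. Then pair the first and third with $-\Delta u$ and $w$ in $L^2$. The results are
\begin{align*}
\tfrac12\tfrac{d}{dt}\big(\|\nabla u\|_{H^1}^2+\|\sigma\|_{H^1}^2\big)+\|\Delta u\|_{H^1}^2
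&=-\langle f,\Delta u\rangle_{H^1}+\langle h,\sigma\rangle+\langle\nabla h,\nabla\sigma\rangle,\\
\tfrac12\tfrac{d}{dt}\big(\|\nabla u\|^2+\|w\|^2\big)+\|\nabla w\|^2
&=-\langle f,\Delta u\rangle-\langle\nabla f,\nabla w\rangle+\langle h,w\rangle .
\end{align*}
Adding them, we obtain
\begin{equation}\label{sum}
\tfrac12\cF'+\cD\le C\big(\|f\|_{H^1}+\|h\|_{\dot H^{-1}}\big)\cD^{1/2}+\langle\nabla h,\nabla\sigma\rangle .
\end{equation}
By H\"older's inequality,
\[
\|f\|_{H^1}\lesssim\big(\|u\|_{L^3}+\|\nabla u\|_{L^3}\big)\|\nabla u\|_{L^6}+\|u\|_{L^\infty}\|\nabla^2u\|\lesssim\cE^{1/2}\cD^{1/2}.
\]

To estimate $h$ we take the curl, which removes $\PP$. The operator $L=\sqrt2\,\nabla\times\nabla\cdot{}$ is a combination of second derivatives with constant coefficients. Thus, with $\theta=\nabla\times\sigma=L\tau$,
\[
\nabla\times h=-JLN_2=-J(u\cdot\nabla\theta+r),
\]
where the components of $r$ are fixed linear combinations of those of the $R_{ij}$. The fields $h$ and $\sigma$ are divergence free, and for such fields $|\xi\times\hat v|=|\xi||\hat v|$. In particular $\|\theta\|=\|\nabla\sigma\|\lesssim\cD^{1/2}$. Using $u\cdot\nabla\theta=\partial_k(u_k\theta)$, \eqref{sob} and Proposition \ref{prop}, we find
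\[
\|h\|_{\dot H^{-1}}=\|\nabla\times h\|_{\dot H^{-2}}\lesssim\|u\|_{L^3}\|\theta\|+\|r\|_{\dot H^{-2}}\lesssim\cE^{1/2}\cD^{1/2}.
\]
Finally, $J\theta=\theta$ and $\langle u\cdot\nabla\theta,\theta\rangle=0$, so
\[
\langle\nabla h,\nabla\sigma\rangle=\langle\nabla\times h,\theta\rangle=-\langle r,\theta\rangle\lesssim\cE^{1/2}\cD .
\]
Inserting these three bounds in \eqref{sum} proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm}}

\noindent\textbf{First step: the global bound.}
By Lemma \ref{lem2}, there is $\delta\in(0,1]$ such that $\cF'\le-\cD$ whenever $\cE\le\delta$. Suppose that $\cE\le\delta$ on $[0,T]$. There \eqref{interp} gives $\cF\lesssim1$ and $\cF\lesssim\cD^{2/3}$, so
\[
\cF^{7/8}\cK\lesssim\cF^{9/8}\cD^{1/4}+\cF^{3/4}\cD^{1/2}\lesssim\cD\le-\cF' .
\]
Thus $\cK\lesssim-(\cF^{1/8})'$ as long as $\cF>0$. If $\cF$ reaches zero, it stays there, and $\cK=0$ from then on. In either case
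\begin{equation}\label{length}
\int_0^T\cK\,dt\lesssim\cF(0)^{1/8}\lesssim\cE(0)^{1/8}.
\end{equation}
Lemma \ref{lem1} and Gronwall's inequality now give
\begin{equation}\label{bound}
\cE(T)+2\int_0^T\|\nabla u\|_X^2\,dt\le\cE(0)\exp\big(C\cE(0)^{1/8}\big).
\end{equation}
Since $\cE(0)\lesssim\varepsilon^2$, the right-hand side is less than $\delta/2$ for small $\varepsilon$. So $\cE$ never reaches $\delta$. The solution $U^n$ of \eqref{app} is therefore global, and \eqref{length} and \eqref{bound} hold for all $T$ and $n$. The remaining steps are routine.

\medskip
\noindent\textbf{Second step: existence.}
By \eqref{bound}, $U^n$ is bounded in $L^\infty(0,\infty;X)$ and $u^n$ in $L^2(0,\infty;H^3)$. By \eqref{app}, $\partial_tU^n$ is bounded in $L^\infty(0,\infty;L^2)$. The Rellich and Arzel\`a--Ascoli theorems give a subsequence which converges in $C([0,T];H^1_{\rm loc})$ for every $T$, and its limit $U$ obeys the same bounds. The terms $N(U^n)$ are bounded in $L^2((0,T)\times\R^3)$ and tend to $N(U)$ in $L^1_{\rm loc}$, hence weakly in $L^2$. Since $J_n\to I$ strongly on $L^2$, the limit solves \eqref{OB}.

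It remains to check continuity in $X$. The equations and \eqref{low} give $U_t\in L^\infty(0,\infty;\dot H^{-1})$, so $U$ is continuous in $\dot H^{-1}$. Next, $u\in L^2(0,T;H^3)$ and $u_t\in L^2(0,T;H^1)$, so $u$ is continuous in $H^2$. Lastly, by the $L^2$ bound in the proof of Proposition \ref{prop}, $(\partial_t+u\cdot\nabla)\nabla^2\tau\in L^1(0,T;L^2)$. Integration along the measure preserving flow of $u\in L^1(0,T;W^{1,\infty})$ shows that $\nabla^2\tau$ is continuous in $L^2$. This proves \eqref{class}.

\medskip
\noindent\textbf{Third step: uniqueness.}
Let $\tilde U=(\tilde u,\tilde\tau)$ be another solution in the stated class with the same data, and put $W=(v,\rho)=U-\tilde U$. Then
\[
N(U)-N(\tilde U)=u\cdot\nabla W+v\cdot\nabla\tilde U+\big(0,Q(\rho,\nabla u)+Q(\tilde\tau,\nabla v)\big).
\]
By \eqref{cancel} and \eqref{sob},
\[
\tfrac12\tfrac{d}{dt}\|W\|^2+\|\nabla v\|^2\lesssim\|\nabla u\|_{L^\infty}\|W\|^2+\big(\|\nabla\tilde U\|_{L^3}+\|\tilde\tau\|_{L^\infty}\big)\|\nabla v\|\,\|W\| .
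\]
The inequalities of Young and Gronwall give $W=0$.

\medskip
\noindent\textbf{Fourth step: smoother data.}
We return to \eqref{app} and use Moser's inequality \cite[Chapter 13, \S3]{Ta}:
\[
\|\partial^\beta g_1\,\partial^\gamma g_2\|\le C_m\big(\|g_1\|_{L^\infty}\|g_2\|_{H^m}+\|g_1\|_{H^m}\|g_2\|_{L^\infty}\big),\qquad|\beta|+|\gamma|\le m .
\]
For $|\alpha|\le m$, the difference $\partial^\alpha N-u\cdot\nabla\partial^\alpha U$ is a sum of such products, with $g_1$ a component of $\nabla u$ and $g_2$ a component of $U$. By \eqref{cancel} and Young's inequality,
\[
\tfrac{d}{dt}\|U\|_{H^m}^2+\|\nabla u\|_{H^m}^2\le C_m\big(\|\nabla u\|_{L^\infty}+\|U\|_{L^\infty}^2\big)\|U\|_{H^m}^2\le C_m'(\cK+\cE)\|U\|_{H^m}^2 .
\]
By \eqref{length} and \eqref{bound}, $U^n$ is bounded in $L^\infty(0,T;H^m)$ uniformly in $n$, and the bound passes to the limit. The proof of Theorem \ref{thm} is complete. \qed

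\begin{thebibliography}{99}

\bibitem{CM} J.-Y. Chemin and N. Masmoudi, \emph{About lifespan of regular solutions of equations related to viscoelastic fluids}, SIAM J. Math. Anal. 33 (2001), 84--112.

\bibitem{CH} Q. Chen and X. Hao, \emph{Global well-posedness in the critical Besov spaces for the incompressible Oldroyd-B model without damping mechanism}, arXiv:1810.06171.

\bibitem{CFLW} Z. Chen, M. Fei, L. Liu and J. Wu, \emph{Sharp decay characterization for the Oldroyd-B system with only velocity dissipation}, arXiv:2610.16228.

\bibitem{FHZ} D. Fang, M. Hieber and R. Zi, \emph{Global existence results for Oldroyd-B fluids in exterior domains: the case of non-small coupling parameters}, arXiv:1204.4959.

\bibitem{GS} C. Guillop\'e and J.-C. Saut, \emph{Existence results for the flow of viscoelastic fluids with a differential constitutive law}, Nonlinear Anal. 15 (1990), 849--869.

\bibitem{GW} Y. Guo and Y. Wang, \emph{Decay of dissipative equations and negative Sobolev spaces}, Comm. Partial Differential Equations 37 (2012), 2165--2208.

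\bibitem{Ho} D. Hoff, \emph{Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data}, J. Differential Equations 120 (1995), 215--254.

\bibitem{Lo} S. {\L}ojasiewicz, \emph{Sur les trajectoires du gradient d'une fonction analytique}, Seminari di Geometria 1982--1983, Univ. Bologna, 1984, 115--117.

\bibitem{Ol} J. G. Oldroyd, \emph{Non-Newtonian effects in steady motion of some idealized elastico-viscous liquids}, Proc. Roy. Soc. London Ser. A 245 (1958), 278--297.

\bibitem{Ta} M. E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, Springer, New York, 1996.

\bibitem{Zh1} X. Zhai, \emph{Global solutions to the $n$-dimensional incompressible Oldroyd-B model without damping mechanism}, arXiv:1810.08048.

\bibitem{Zh2} X. Zhai, \emph{Optimal decay for the $n$-dimensional incompressible Oldroyd-B model without damping mechanism}, arXiv:1905.02604.

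\bibitem{Zhu} Y. Zhu, \emph{Global small solutions of 3D incompressible Oldroyd-B model without damping mechanism}, J. Funct. Anal. 274 (2018), 2039--2060; arXiv:1708.06172.

\end{thebibliography}

\end{document}
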